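\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

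\begin{document}

\begin{center}
{\bf\LARGE A second order thin wire model for Maxwell's\\[6pt] equations around a network of conductors}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.}
We study the time-dependent Maxwell equations outside a network of perfectly conducting wires of thickness $\delta$. The wires may be curved, have non-circular sections, end freely and meet at junctions of any shape. The model of Holland and Simpson couples Yee's scheme, on a grid of step $h\gg\delta$ that ignores the wires, with telegraph equations. We give explicit inductances and capacitances for which this model is stable under the usual Courant condition and computes the far field with an error $O(h^2+\delta|\ln\delta|^N)$. We also show that, for an oblique wire, the customary relation between inductance and capacitance allows only logarithmic convergence.\\

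\noindent\textbf{Key words.} Thin wires, Maxwell's equations, FDTD method, asymptotic analysis, numerical locking.

\section{Introduction}

Let $\Sigma\subset\R^3$ be a finite union of smooth simple arcs $e$, with arc length parametrizations $\gamma_e:[0,\ell_e]\to\R^3$. Their end points $v$ are called vertices. Two arcs either are disjoint or share a single point, an end point of both, which they leave in different directions. This allows free ends, corners, junctions and, after inserting vertices, closed loops. For each arc, fix a compact section $\omega_e\subset\R^2$, star-shaped about $0$ and not reduced to a point, and isometries $A_e(t):\R^2\to\gamma_e'(t)^\perp$ depending smoothly on $t$. Given $R_0>0$, the conductor is any compact set $K_\delta$ such that
\begin{equation}\label{K}
T_\delta\subset K_\delta\subset T_\delta\cup\bigcup_v\overline{B}(v,R_0\delta),\qquad
T_\delta:=\bigcup_e\{\gamma_e(t)+\delta A_e(t)\xi\ |\ t\in[0,\ell_e],\ \xi\in\omega_e\}.
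\end{equation}
Set $\Omega_\delta:=\R^3\setminus K_\delta$. We want to compute, at a fixed distance from $\Sigma$, the solution of
\begin{equation}\label{Maxwell}
\varepsilon\dot E_\delta-\curl H_\delta=-f,\qquad \mu\dot H_\delta+\curl E_\delta=0\quad\text{in }\Omega_\delta,\qquad E_\delta\in\mH_0(\curl,\Omega_\delta),
\end{equation}
with zero initial data. Dots are time derivatives, $f\in\mathcal{C}^\infty_0((0,\infty)\times\R^3)^3$, and $\mH_0(\curl,\Omega_\delta)$ is the closure of $\mathcal{C}_0^\infty(\Omega_\delta)^3$ in $\mH(\curl,\R^3)$. The coefficients $\varepsilon,\mu\ge1$ are smooth, and equal to $1$ near $\Sigma$ and near infinity.

\medskip
A wire has codimension two, like a small hole in the plane, and the field it scatters is of order $|\ln\delta|^{-1}$. It cannot be discarded, and meshing it would force a time step of order $\delta$. Since 1981 the standard remedy has been the model of Holland and Simpson \cite{HoSi}. Yee's scheme \cite{Yee} is kept on a uniform grid and is coupled with telegraph equations on $\Sigma$. These involve an artificial inductance $\cL=(2\pi)^{-1}\ln(h/\delta)+O(1)$ per unit length, and the capacitance $1/\cL$. The model has been extended to bundles \cite{Ber}, oblique wires \cite{Ede} and junctions \cite{GRP}, and couplings that conserve both charge and energy are available \cite{GrGr}. Its accuracy depends on the $O(1)$ term in $\cL$, which is usually obtained from heuristic averaging rules.

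\medskip
The error analyses we know of concern simpler situations. Collino and Millot \cite{CoMi} gave a variational form of the model and a calibration for a wire parallel to the grid. Claeys and Collino \cite{ClCo} proved consistency for a scalar two-dimensional analogue. For the planar Poisson equation with one small hole, Chesnel and Claeys \cite{ChCl} obtained a method with a single solve, no mesh refinement and no locking. In three dimensions, Claeys \cite{Cla} justified an acoustic version of Pocklington's integral equation for a straight wire with ellipsoidal tips. To our knowledge, the literature contains no error estimate for the Holland--Simpson model applied to (\ref{Maxwell}).

\medskip
The purpose of this article is to provide one, for every network (\ref{K}) and every position of it in the grid. We define inductances and capacitances for which the far field error is at most
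\[
C\,(h^2+\delta|\ln\delta|^N)\qquad\text{whenever }\delta\le\kappa h,
\]
with $C,N,\kappa$ independent of $h$ and $\delta$. The order in $h$ is that of Yee's scheme without wires. As in Peaceman's well model \cite{Pea} and in precorrected FFT methods \cite{PhWh}, the coefficients are differences between exact interactions and interactions through the grid. The main obstacle lies at the vertices, where the charge varies on all scales between $\delta$ and $1$. Its expansion in powers of $|\ln\delta|^{-1}$ has to be summed to reach any algebraic accuracy. We do this with a differential system that depends only on the angles and sections at the vertex.

\medskip
We proceed as follows. Section \ref{secVertex} describes the charge near a vertex. In Section \ref{secSkeleton} we reduce Maxwell's equations to approximate equations on $\Sigma$. The model is constructed in Section \ref{secModel} and analysed in the Laplace domain in Section \ref{secAnalysis}. The main result, Theorem \ref{Main}, is proved in Section \ref{secTime}. Section \ref{secUsual} shows that no choice of the $O(1)$ term in $\cL$ gives algebraic convergence if the capacitance is kept equal to $1/\cL$.

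\section{Asymptotics of the charge near a vertex}\label{secVertex}

Throughout, $h\le\kappa$ and $\delta\le\kappa h$, with $\kappa>0$ fixed and small. The Laplace variable is $s\in1+i\R$, and
\[
\Lambda:=|\ln\delta|,\qquad \varrho:=\Lambda/\ln(h/\delta)\in[1,\Lambda].
\]
The number $\kappa$, the constants $c,C,N$ and those implied by $O(\cdot)$ and $\asymp$ do not depend on $h$, $\delta$, $s$ or the choice of $K_\delta$. We write
\[
A\lesssim B\ \text{ if }\ A\le C(|s|\varrho)^NB,\qquad\qquad A=O_*(B)\ \text{ if }\ |A|\le C(|s|\Lambda)^NB .
\]
All pairings are bilinear. On $\Sigma$, $\tau$ is the unit tangent and a prime denotes the derivative along the arcs. Let $d(x)$ be the distance from $x$ to the set of vertices and $\eta:=\delta/(d+\delta)$. Nearby points $p,p'\in\Sigma$ are joined in $\Sigma$ by a path of length at most $C|p-p'|$. Points on different arcs satisfy $|p-p'|\ge c(d(p)+d(p'))$.

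Let $c_e$ be the logarithmic capacity of $\omega_e$ and $\nu_e$ its equilibrium probability measure. Since $\omega_e$ is a continuum \cite[Chap. 3--4]{Ran},
\begin{equation}\label{Frostman}
\int\ln|\xi-\xi'|\,d\nu_e(\xi')\ge\ln c_e\quad\text{on }\R^2,\quad\text{with equality on }\omega_e .
\end{equation}
Put $G_s(x):=e^{-s|x|}/(4\pi|x|)$ and $m_s:=G_s-G_0$, so that $|m_s|+|\nabla m_s|\le C|s|^2$. For $p\in e$ and $p'\in e'$, define
\[
k_\delta(p,p'):=\frac{1}{4\pi(|p-p'|^2+\delta^2c_ec_{e'})^{1/2}},\qquad
V_sg(p):=\int_\Sigma\big(k_\delta(p,p')+m_s(p-p')\big)g(p')\,dp' .
\]
We also use these definitions for $s=0$. If $g$ is Lipschitz on each arc, we have
\begin{equation}\label{Vbasic}
V_01\le C\Lambda,\qquad V_0\eta\le C\Lambda\eta,\qquad
|(V_sg)'|\le C(1+|s|^2)\Big(V_0(|g|+|g'|)+\frac{\|g\|_\infty}{d+\delta}\Big).
\end{equation}
For the second bound, split the integral at $|p-p'|=(d(p)+\delta)/2$. For the third, use $|(\partial_t+\partial_{t'})k_\delta|\le Ck_\delta$ and integrate by parts on the arc containing $p$, and differentiate the kernel on the other arcs.

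\medskip
We look for a positive charge density whose potential is Lipschitz. Consider a vertex $v$ where $n$ arcs meet, with outgoing unit tangents $\tau_e$. Let $\one:=(1,\dots,1)^\top$. For $|\operatorname{Re}z|<1$, define the symmetric $n\times n$ matrix
\begin{equation}\label{Mz}
M_{ee'}(z):=\frac1z+2\ln\Big(\frac2{c_e}\Big)1_{e=e'}+\int_0^\infty\Big(\frac{u^{-z}-1_{e=e'}1_{u<2}}{|\tau_e-u\tau_{e'}|}-\frac{1_{u>1}}{u^{z+1}}\Big)du .
\end{equation}
Its only pole is at $0$, with residue $\one\one^\top$. By Frobenius' method \cite[Chap. 4]{CoLe}, the system
\begin{equation}\label{ODE}
2y'(z)+M(z)y(z)=0
\end{equation}
has a solution $y(z)=(-z)^{-n/2}y_1(z)+\ln(-z)y_2(z)$ in the unit disk slit along $[0,1)$. Here $y_1,y_2$ are holomorphic in the disk with real Taylor coefficients, $y_1(0)=\one$, and $y_2=0$ if $n$ is odd. For real $z\to1$ we have $M(z)=(1-z)^{-1}\one\one^\top+O(1)$. On either side of the slit this gives first $(|y|^2)'\le C|y|^2$, and then $2(\one^\top y)'+n(1-z)^{-1}\one^\top y=O(1)$. Hence
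\begin{equation}\label{yat1}
y(z)=O(1),\qquad \one^\top y(z)=O((1-z)^{1/2})\qquad\text{as }z\to1 .
\end{equation}
Let $\mathcal{H}$ be the path going from $1$ to $1/2$ above the slit, counterclockwise around $|z|=1/2$, and back to $1$ below the slit. The profile of the vertex is the real vector
\begin{equation}\label{Theta}
\Theta^v(L):=\frac{i\,\Gamma(n/2)}{2\pi}\int_{\mathcal H}e^{-zL}y(z)\,dz .
\end{equation}
Hankel's formula for $1/\Gamma$ and Watson's lemma show that, as $L\to\infty$,
\[
\Theta^v(L)=L^{n/2-1}(\one+O(1/L)),\qquad (\Theta^v)'(L)=O(L^{n/2-2}).
\]
Fix $L_0\ge1$ such that all profiles have positive components on $[L_0,\infty)$, and put $L_r:=\max(L_0,\ln(r/\delta))$. In particular $L_h=\ln(h/\delta)=\Lambda/\varrho$. On an arc $e$ joining vertices $v,v'$ of degrees $n,n'$, set
\begin{equation}\label{theta}
\theta(\gamma_e(t)):=\chi(t/\ell_e)\,\Lambda^{1-n/2}\,\Theta^v_e(L_t)+(1-\chi(t/\ell_e))\,\Lambda^{1-n'/2}\,\Theta^{v'}_e(L_{\ell_e-t}),
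\end{equation}
where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. With $n$ the degree of the nearest vertex,
\begin{equation}\label{thetaEst}
\theta\asymp(L_d/\Lambda)^{n/2-1},\qquad \theta=(L_d/\Lambda)^{n/2-1}(1+O(1/L_d)),\qquad |\theta'|\le\frac{C\theta}{(d+\delta)L_d}.
\end{equation}

\begin{proposition}\label{PropU}
There is a function $U$ on $\Sigma$ such that
\[
\|U\|_\infty+\Lip U\le C\Lambda,\qquad |V_0\theta-U|\le C\min(\theta,\Lambda^N\eta).
\]
In particular $V_0\theta\le C\Lambda$.
\end{proposition}

\pf We first treat the tangent star at a vertex, in units of $\delta$. For $g=(g_e)$ defined on $(0,\infty)$, let
\[
(Sg)_e(t):=\sum_{e'}\int_0^\infty\Big(\frac1{(|t\tau_e-t'\tau_{e'}|^2+c_ec_{e'})^{1/2}}-\frac{1_{t'>1}}{t'}\Big)g_{e'}(t')\,dt'.
\]
Put $t_0:=e^{L_0}$ and $g^z(t):=\max(t,t_0)^{-z}y(z)$. We claim that for $z\in\mathcal H$ and $t\ge2t_0$,
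\begin{equation}\label{mode}
Sg^z(t)=t^{-z}(2\ln t+M(z))y(z)+a(z)\one+O\big((1-\operatorname{Re}z)^{-1/2}t^{-1}\big),
\end{equation}
with $a(z)$ a bounded scalar. In the first kernel of the term $e'=e$, subtract and add $g^z_e(t)1_{t'<2t}$. The added part equals $2g_e^z(t)(\ln(2t/c_e)+O(t^{-2}))$. In what remains, replacing $c_ec_{e'}$ by $0$ costs $O(t^{-3/2}\ln t)$, because $\operatorname{Re}z\ge-1/2$ and the linear Taylor term of $g^z_e$ at $t$ cancels on $|t'-t|<t/2$. Next replace $g^z(t')$ by $t'^{-z}y(z)$ on $(0,t_0)$, where $|t\tau_e-t'\tau_{e'}|^{-1}=1/t+O(t'/t^2)$. By (\ref{yat1}), this produces terms like the last two of (\ref{mode}). The substitution $t'=tu$ and (\ref{Mz}) now prove the claim.

By (\ref{ODE}), the first term of (\ref{mode}) is $-2\partial_z(t^{-z}y)$, whose integral over $\mathcal H$ is $O(1/t)$. So $g(t):=\Theta^v(\max(L_0,\ln t))$ satisfies, for some number $a$,
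\begin{equation}\label{star}
Sg(t)=a\one+O(1/(1+t)),\qquad t\ge0 .
\end{equation}

Now parametrize the arcs from $v$. For a small fixed $r_0$ and $t\le r_0$, put
\[
\Psi_e(t):=4\pi V_0\theta(\gamma_e(t))-\Lambda^{1-n/2}(Sg)_e(t/\delta).
\]
The sources with $t'>2r_0$, or on arcs not touching $v$, contribute $O(1)$ to $\Psi_e'$. For $t'<2r_0$, the difference between the curved and the straight kernels has a $t$-derivative which is $O(1)$ if $e'=e$ and $O(1/(t+t'+\delta))$ otherwise. Therefore
\[
|\Psi_e'|\le C+C\int_\Sigma\frac{\theta}{d+\delta}\le C\Lambda .
\]
At $t=0$ the kernels depend on $e$ only through $\delta^2c_e$, and $|\gamma_{e'}(t')-v|^2=t'^2+O(t'^4)$. Hence the numbers $\Psi_e(0)$ agree up to $O(\delta^2\Lambda^N)$. Together with (\ref{star}), this shows that near $v$
\[
V_0\theta=U_v+O(\Lambda^{1-n/2}\eta),\qquad \Lip U_v\le C\Lambda .
\]
Note that $\Lambda^{1-n/2}\eta\le C\theta$. Away from the vertices, (\ref{Vbasic}) and (\ref{thetaEst}) give $V_0\theta+|(V_0\theta)'|\le C\Lambda$. We obtain $U$ by gluing $V_0\theta$ and the $U_v$ with a fixed partition of unity. \epf

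\begin{remark}
At a free end, (\ref{ODE}) can be integrated. With $\gamma$ Euler's constant,
\[
\Theta^v(L)=\frac1{\sqrt\pi}\int_0^1e^{-zL}\Big(\frac{c_ee^\gamma}{2}\Big)^z\sqrt{\frac{\Gamma(z)}{\Gamma(1-z)}}\,dz .
\]
The leading term $L^{-1/2}$ agrees with the enhancement of the charge by the square root of a logarithm found by Peng and Schnitzer \cite{PeSc}.
\end{remark}

\section{Reduction to the skeleton}\label{secSkeleton}

In this section $\varepsilon=\mu=1$, and we work in the Laplace domain, in the spirit of \cite{BaHa}. The dual of $\mH(\curl,\R^3)$ consists of the $J\in\mH^{-1}$ with $\Div J\in\mH^{-1}$. Let $\mathcal X$ be the subspace of currents supported in $K_\delta$, which is the annihilator of $\mH_0(\curl,\Omega_\delta)$. A current $J$ radiates the electric field $-\cZ J$, where
\[
\cZ J:=s\,G_s*J-s^{-1}\nabla G_s*\Div J .
\]
The field $E=\cZ J$ solves $s^{-1}\curl\curl E+sE=J$, so that
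\begin{equation}\label{coer}
\operatorname{Re}\langle\overline J,\cZ J\rangle=\|E\|_{\mathrm L^2}^2+|s|^{-2}\|\curl E\|_{\mathrm L^2}^2\ge|s|^{-2}\|J\|_{\mathcal X}^2 .
\end{equation}
Call a field $F$ \emph{admissible} if its $\mathcal C^2$ norm on a fixed neighbourhood of $\Sigma$ is at most $1$. Its values elsewhere play no role, and we cut it off. By (\ref{coer}), there is a unique $J_F\in\mathcal X$ with $F-\cZ J_F\in\mH_0(\curl,\Omega_\delta)$. The far field will be expressed through the reaction \cite{Rum}
\[
\cR(F,\tilde F):=\langle J_F,\tilde F\rangle .
\]
The next result says that currents solving Pocklington's equation to order $h$ determine $\cR$ to order $h^2$.

\begin{proposition}\label{PropSkel}
Let $F$ be admissible. Let $I$ be a function on $\Sigma$ obeying Kirchhoff's law at every vertex, with $q:=-I'/s$ Lipschitz on each arc and $|I|+|q|+(d+\delta)|q'|=O_*(1)$. Assume that there are a field $Y$ and continuous functions $\beta,\varphi$ on $\Sigma$ such that
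\begin{equation}\label{hyp}
\begin{gathered}
\beta'=(F-Y-sV_s(I\tau))\cdot\tau,\qquad \beta-V_sq=\varphi+O_*(\eta),\\
\|Y\|_{\mathcal C^1}+\|\varphi\|_\infty+h\Lip\varphi\lesssim h .
\end{gathered}
\end{equation}
Let $\tilde F,\tilde I,\tilde q$ satisfy the same assumptions. Then
\begin{equation}\label{stat}
\Big|\cR(F,\tilde F)-\int_\Sigma(I\tilde F+\tilde IF)\cdot\tau+s\int_\Sigma\big(\tilde I\tau\cdot V_s(I\tau)+\tilde q\,V_sq\big)\Big|\lesssim\frac{h^2}\Lambda+\delta\Lambda^N .
\end{equation}
\end{proposition}

\pf \emph{Step 1: a current in the conductor.} Set $X_e(t,\xi):=\gamma_e(t)+\min(\delta,t,\ell_e-t)A_e(t)\xi$. For $\xi\in\omega_e$, this curve joins the two vertices of $e$ inside $K_\delta$. For bounded $g(t,\xi)$, let $\sigma_g$ be the sum over the arcs of the images under $X_e$ of the measures $g\,dt\,d\nu_e$. We have
\begin{equation}\label{pot}
\sigma_1(B(x,r))\le Cr,\qquad G_0*\sigma_1(x)\le C|\ln\min(\delta,d(x))| .
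\end{equation}
To see the second bound, put $\rho:=c\min(\delta,d(x))$. The parameters $t\notin[\rho,\ell_e-\rho]$ contribute $O(1)$. For the others, tubular coordinates give $|x-X_e(t,\xi)|\ge c(|t-t_x|+\rho|\xi-\xi_x|)$ for some $t_x\in\R$ and $\xi_x\in\R^2$. We integrate in $t$ and use (\ref{Frostman}).

In particular $\sigma_g\in\mH^{-1}$. Define $J:=\sigma_{I\partial_tX}$. Kirchhoff's law gives $\Div J=-s\sigma_q$. Thus $J\in\mathcal X$ and $\cZ J=sG_s*J+\nabla G_s*\sigma_q$.

\smallskip
\emph{Step 2: potentials on the wires.} Let $(g,g_0)$ be $(q,q)$ or a component of $(I\partial_tX,I\tau)$, so that $g-g_0=O_*(\eta)$. Let $u:=G_s*\sigma_g$. We claim that, for a large fixed $R_1$,
\begin{equation}\label{onwire}
u(x)=V_sg_0(p)+O_*(\eta(p))\qquad\text{if }x=X_e(t,\xi),\ \xi\in\omega_e,\ p=\gamma_e(t),\ d(p)\ge R_1\delta .
\end{equation}
The kernel $m_s$ is Lipschitz and contributes an error $O_*(\delta)$. Outside the portion $|t'-t|<c\,d(p)$ of $e$, both singular kernels equal $G_0(p-p')+O(\delta|p-p'|^{-2})$, which gives an error $O_*(\eta(p))$. On that portion, let $w:=\pm|\gamma_e(t')-p|$ be the signed chord. Then $dt'=(1+O(w))\,dw$ and
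\[
|x-X_e(t',\xi')|^2=(w^2+\delta^2|\xi-\xi'|^2)(1+O(\delta)).
\]
It remains to integrate a function of the form $g_0(p)+O_*(|w|/d(p))$ against
\[
k^\sharp(w):=\int(w^2+\delta^2|\xi-\xi'|^2)^{-1/2}d\nu_e(\xi')-(w^2+\delta^2c_e^2)^{-1/2}.
\]
We have $|k^\sharp|\le C\min(|w|^{-1},\delta^2|w|^{-3})$, and $\int_\R k^\sharp\,dw=0$ by (\ref{Frostman}). This proves (\ref{onwire}).

\smallskip
\emph{Step 3: from pointwise to energy bounds.} Let $|\cdot|_K$ be the distance to $\mH^1_0(\Omega_\delta)$ in $\mH^1(\R^3)$, and $\|\cdot\|_K$ the distance to $\mH_0(\curl,\Omega_\delta)$ in $\mH(\curl,\R^3)$. Both depend only on values near $K_\delta$. We have $\|\nabla w\|_K\le|w|_K$ for scalars and $\|W\|_K\le C|W|_K$ for fields.

Choose points $z_k\in\Sigma$, other than vertices, with spacing of order $\delta$. Take balls $B_k:=B(z_k,C\delta)$ and functions $\chi_k\in\mathcal C_0^\infty(B_k)$ with $|\nabla^j\chi_k|\le C\delta^{-j}$ and $\sum\chi_k=1$ near $K_\delta$. The balls have bounded overlap. Write $[w]:=\sum w(z_k)\chi_k$ and $\eta_k:=\eta(z_k)$, so that $\sum\eta_k\le C\Lambda$. We claim that
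\begin{equation}\label{trunc}
\big|u-[V_sg_0]\big|_K^2=O_*(\delta).
\end{equation}
Since $-\Delta u=\sigma_g-s^2u$, (\ref{pot}) and Caccioppoli's inequality give
\[
|\Delta u|(B_k)+\int_{B_k}(|\nabla u|^2+\delta^{-2}|u|^2)=O_*(\delta).
\]
Let $w$ be the real or imaginary part of $u-V_sg_0(z_k)$. For the boundedly many $k$ with $d(z_k)\le C\delta$, we simply use $\|\chi_kw\|^2_{\mH^1}=O_*(\delta)$. For the others, (\ref{onwire}) and (\ref{Vbasic}) show that $|w|\le a_k$ on $K_\delta\cap B_k$, with $a_k=O_*(\eta_k)$. Let $\bar w$ be $w$ truncated at the levels $\pm a_k$. The quasi-continuous function $\chi_k(w-\bar w)$ vanishes on $K_\delta$, so it belongs to $\mH_0^1(\Omega_\delta)$ \cite[Thm. 9.1.3]{AdHe}. Moreover
\[
\int\chi_k^2|\nabla\bar w|^2=\langle-\Delta w,\chi_k^2\bar w\rangle-2\int\chi_k\bar w\,\nabla w\cdot\nabla\chi_k=O_*(\delta\eta_k).
\]
Hence $\|\chi_k\bar w\|_{\mH^1}^2=O_*(\delta\eta_k)$, and summation gives (\ref{trunc}).

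\smallskip
\emph{Step 4: the residual.} Put $W:=F-Y-sV_s(I\tau)$ on $\Sigma$. Then $\beta'=W\cdot\tau$ and $|W|+(d+\delta)|W'|=O_*(1)$. We have
\begin{equation}\label{split}
\begin{split}
F-\cZ J={}&-s\big(G_s*J-[V_s(I\tau)]\big)-\nabla\big(G_s*\sigma_q-[V_sq]\big)\\
&+Y+\big(F-Y-[F-Y]\big)+\nabla[\beta-V_sq]+\big([W]-\nabla[\beta]\big).
\end{split}
\end{equation}
The first line is controlled by (\ref{trunc}). A Lipschitz function $w$ on $\R^3$ satisfies
\[
|w-[w]|_K\le C\delta\Lip w,\qquad |w|_K^2\le C(\|w\|_\infty+h\Lip w)^2/L_h .
\]
For the second bound, multiply $w$ by the cut-off which is affine in $\ln\operatorname{dist}(x,\Sigma)$ between the distances $C\delta$ and $h$. Also, $w=O_*(\eta)$ implies $\|[w]\|_{\mH^1}^2=O_*(\delta)$. After extending $\varphi$ to $\R^3$, these bounds handle the next three terms.

For the last term, set $b_k(x):=\beta(z_k)+W(z_k)\cdot(x-z_k)$ and $b:=\sum\chi_kb_k$. Then $\|b-[\beta]\|_{\mH^1}=O_*(\delta)$. On $B_k\cap B_l$, integrating along a short path in $\Sigma$,
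\[
b_k(x)-b_l(x)=\int_{z_l}^{z_k}(W-W(z_k))\cdot dp+(W(z_k)-W(z_l))\cdot(x-z_l).
\]
This is $O_*(\delta\eta_k)$, with gradient $O_*(\eta_k)$. Near $K_\delta$ we have $\nabla b-[W]=\sum_{k,l}\chi_l(b_k-b_l)\nabla\chi_k$. The squared $\mH^1$ norm of the right hand side is $O_*(\sum\delta\eta_k^2)=O_*(\delta)$. Altogether,
\begin{equation}\label{resid}
\|F-\cZ J\|_K^2\lesssim h^2/\Lambda+\delta\Lambda^N .
\end{equation}

\emph{Step 5: stationarity.} Construct $\tilde J$ from $\tilde I$ in the same way. As $\cZ$ is symmetric,
\[
\cR(F,\tilde F)-\langle J,\tilde F\rangle-\langle\tilde J,F\rangle+\langle\tilde J,\cZ J\rangle=\langle J_{\tilde F}-\tilde J,F-\cZ J\rangle .
\]
By (\ref{coer}), the right hand side has modulus at most $|s|^2\|\tilde F-\cZ\tilde J\|_K\|F-\cZ J\|_K$, and (\ref{resid}) applies. By (\ref{onwire}), and by (\ref{pot}) near the vertices, the three pairings on the left equal the corresponding integrals in (\ref{stat}) up to $O_*(\delta)$. \epf

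\section{Construction of the wire model}\label{secModel}

On the grid $h\mathbb Z^3$, electric unknowns are attached to the edges and magnetic unknowns to the faces. The operator $\Pi$ samples the relevant component of a field at their centres, where $\varepsilon$ and $\mu$ are also evaluated. We use the $\ell^2$ products with weight $h^3$ and the usual difference operators $\nabla_h$, $\curl_h$, $\Delta_h$.

Divide each arc into segments $S_j$ of equal length $h_e\in[h,2h]$. The nodes $p_i$, vertices included, carry the hat functions $\lambda_i$ of $\Sigma$, and $|\lambda_i|:=\int_\Sigma\lambda_i$. For nodal values $\phi$, $(D\phi)_j$ is the increment of $\phi$ along $S_j$. As in \cite{GRP,GrGr}, the coupling is
\[
(BE)_j:=\int_{S_j}\mathcal WE\cdot\tau,
\]
where $\mathcal W$ is the lowest order edge element interpolation on cubes. If $(B_0w)_i$ is the trilinear interpolant of $w$ at $p_i$, then $B\nabla_h=DB_0$. The Holland--Simpson model for the fields, the currents $\sI_j$ and the voltages $\phi_i$ reads
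\begin{equation}\label{HS}
\begin{array}{|ll}
\varepsilon\dot E=\curl_h^*H-B^*\sI-\Pi f,\qquad&\mu\dot H=-\curl_hE,\\[4pt]
\sC\dot\phi=D^\top\sI,&\sL\dot\sI=BE-D\phi .
\end{array}
\end{equation}

To choose $\sL$ and $\sC$, put $\theta_i:=\int_\Sigma\lambda_i\theta$. Consider the interactions along $\Sigma$ and through the grid:
\[
\begin{array}{lll}
\displaystyle\sM_{s,jj'}:=\int_{S_j}\tau\cdot V_s(1_{S_{j'}}\tau),&\sM_s^h:=B(s^2-\Delta_h)^{-1}B^*,&\sR_s:=\sM_s-\sM_s^h,\\[10pt]
\displaystyle\sP_{s,ik}:=\frac1{\theta_i\theta_k}\int_\Sigma\lambda_i\theta\,V_s(\lambda_k\theta),\quad&\sP_s^h:=B_0(s^2-\Delta_h)^{-1}B_0^*,\quad&\sS_s:=\sP_s-\sP_s^h .
\end{array}
\]
Here $(s^2-\Delta_h)^{-1}$ is the convolution with the decaying lattice Green function $G_s^h$, which also exists for $s=0$. We lump the static defects $\sR_0$ and $\sS_0$. The matrix $\sC$ is diagonal, and
\begin{equation}\label{LC}
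\frac1{\sC_i}:=\sum_k\sS_{0,ik}\frac{\theta_k}{\theta_i},\qquad\qquad
\sL_{jj}:=\sum_{S_{j'}\subset e}\sR_{0,jj'}\quad\text{for }S_j\subset e .
\end{equation}
If two arcs $e\ne e'$ meet at a vertex, their segments $S_a,S_{a'}$ touching it receive the mutual inductance
\begin{equation}\label{mutual}
\sL_{aa'}:=\sum_{S_j\subset e,\ S_{j'}\subset e'}\sR_{0,jj'} .
\end{equation}
All other entries of $\sL$ vanish.

\begin{remark}
These coefficients are computed once, from $O(h^{-2})$ integrals and values of $G_0^h$. No boundary value problem around the wires has to be solved. Since $\sL$ is diagonal except for one small block per vertex, time stepping remains explicit.
\end{remark}

We now estimate the defects. Write $\langle x\rangle:=(|x|^2+h^2)^{1/2}$ and $r_{ik}:=\langle p_i-p_k\rangle$, with the same notation for segments, represented by their midpoints. In a bound for a matrix entry, $r$ stands for this quantity. Write $k\sim i$ if the nodes are equal or adjacent, and $b_i:=h^2/(d(p_i)+h)$.

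We shall use two consequences of (\ref{thetaEst}). First, with $\bar\theta_i:=(L_{d(p_i)+h}/\Lambda)^{n/2-1}$,
\begin{equation}\label{flat}
|\theta(p)/\bar\theta_i-1|\le CL_h^{-1}\big(1+\ln^+(h/d(p))\big)^2\qquad\text{for }|p-p_i|\le Ch .
\end{equation}
In particular $h\lesssim\theta_i\lesssim h$. Second, for $h\le z\le C$ the mean density $\vartheta_i(z):=z^{-1}\sum_{|p_k-p_i|\le z}\theta_k$ is comparable to $(L_{d(p_i)+z}/\Lambda)^{n/2-1}$. So, with $\alpha:=\max_v|n/2-1|$,
\begin{equation}\label{slow}
\big(\vartheta_l(z)/\vartheta_i(r)\big)^{\pm1}\le C\max(L_z/L_r,L_r/L_z)^\alpha\qquad\text{for }|p_i-p_l|\le r,\quad h\le r,z\le C .
\end{equation}

\begin{lemma}\label{LemDefect}
The following bounds hold entry by entry.
\begin{itemize}
\item[(i)] $\sP^h_0\asymp1/r$, \ $\sP_0^h=(4\pi r)^{-1}+O(h^2r^{-3})$, \ and $|(\sP_s^h-\sP_0^h)_{ik}-m_s(p_i-p_k)|\lesssim h^2/r$.
\item[(ii)] $|\sS_{0,ik}|\le Cr^{-2}(h^2/r+b_i+b_k)$ if $k\not\sim i$, and $|\sS_{0,ik}|\le CL_h/h$ if $k\sim i$. In all cases, $|(\sS_s-\sS_0)_{ik}|\lesssim h^2/r+b_i+b_k$.
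\item[(iii)] $\sR_0=\mathsf A+D\mathsf Z+\mathsf Z'D^\top$, where $|\mathsf Z|,|\mathsf Z'|\le Ch^3r^{-2}$, $\mathsf A_{jj}=h_e(L_h/2\pi+O(1))$, and $|\mathsf A|\le Ch^4r^{-3}$ off the diagonal. The matrix $\sR_s-\sR_0$ has a similar decomposition, with $|\mathsf Z|,|\mathsf Z'|\lesssim h^3$ and $|\mathsf A|\lesssim h^4/r$.
\item[(iv)] On compact subsets of $\R^3\setminus\{0\}$, the centred differences of $G_s^h$ of order at most two equal the derivatives of $G_s$ up to $O(|s|^Nh^2)$.
\end{itemize}
\end{lemma}

\pf Let $G_s^\flat(x):=e^{-s\langle x\rangle}/(4\pi\langle x\rangle)$ and $m_s^\flat:=G^\flat_s-G_0^\flat$. On the grid,
\begin{equation}\label{Green}
G_0^h\asymp\langle x\rangle^{-1},\qquad|G_0^h-G_0^\flat|\le Ch^2\langle x\rangle^{-3},\qquad|G_s^h-G_0^h-m_s^\flat|\lesssim h^2\langle x\rangle^{-1}.
\end{equation}
The first two bounds are the classical asymptotics of the lattice Green function \cite[Thm. 4.3.1]{LaLi}. For the third, let $\lambda(\xi):=4h^{-2}\sum_a\sin^2(h\xi_a/2)$ and $\mathcal F(\lambda):=-s^2/(\lambda(\lambda+s^2))$. We have $|\lambda+s^2|\ge c(1+\lambda)/|s|^2$. The symbols of $G_s^h-G_0^h$ and $m_s$ are $\mathcal F(\lambda(\xi))$ and $\mathcal F(|\xi|^2)$. Split them by a smooth cut-off at $|\xi|\asymp1/h$. After two integrations by parts, each high frequency part is $\lesssim h^3\langle x\rangle^{-2}$. The derivatives of order $j$ of the low frequency difference are $\lesssim h^2|\xi|^{-2-j}$, so a dyadic decomposition shows that its kernel is $\lesssim h^2/\langle x\rangle$. Also $|m_s-m_s^\flat|\lesssim h^2/\langle x\rangle$, and (\ref{Green}) follows.

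The same splitting for $(\lambda+s^2)^{-1}$ proves (iv). Indeed, away from $0$ the high frequency parts are $O(|s|^Nh^4)$, and the low frequency difference is $O(|s|^Nh^2)$ together with its derivatives.

Trilinear interpolation of (\ref{Green}) gives (i). By (\ref{thetaEst}), the barycentre of the probability measure $\lambda_i\theta/\theta_i$ lies within $Cb_i$ of $p_i$. So (ii) follows from Taylor's formula when $r\gg h$, and from (\ref{flat}) by direct integration when $r\le Ch$.

For (iii), let $F$ be a $\mathcal C^2$ field and $\bar x$ the centre of the cube containing $x$. Then $(\mathcal W\Pi F)_a=F_a-(x_a-\bar x_a)\partial_aF_a+O(h^2|\nabla^2F|)$. The middle term agrees, to the same order, with the gradient of the Lipschitz function $\zeta_F:=\frac12\sum_a(h^2/4-(x_a-\bar x_a)^2)\partial_aF_a$. Hence
\begin{equation}\label{Whitney}
(B\Pi F)_j=\int_{S_j}F\cdot\tau+(D\zeta_F)_j+O\big(h^3\sup|\nabla^2F|\big),\qquad|\zeta_F|\le Ch^2|\nabla F|,
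\end{equation}
the supremum being taken within $Ch$ of $S_j$. In $\sM_0^h$, replace $G_0^h$ by $G_0^\flat$ using (\ref{Green}), and apply (\ref{Whitney}) in each variable in turn. What remains is $\int_{S_j}\int_{S_{j'}}(k_\delta-G_0^\flat)\,\tau(p)\cdot\tau(p')$. This is $O(h^4r^{-3})$ for $j\neq j'$, and $h_e(L_h/2\pi+O(1))$ for $j=j'$. The argument for $\sR_s-\sR_0$ is the same, with $|\nabla m_s^\flat|+\langle x\rangle|\nabla^2m_s^\flat|\lesssim1$. \epf

\begin{proposition}\label{PropLC}
The mutual inductances (\ref{mutual}) are $O(h)$, and
\begin{equation}\label{LCsize}
\sL_{jj}/h_e=L_h/2\pi+O(1),\qquad |\lambda_i|/\sC_i=L_h/2\pi+O(1).
\end{equation}
In particular $\sL$ and $\sC$ are positive definite.
\end{proposition}

\pf Lemma \ref{LemDefect}(iii) gives $|\sR_0|\le Ch^3r^{-2}$ off the diagonal, hence the formula for $\sL_{jj}$. In (\ref{mutual}), $r$ is comparable to the sum of the distances to the common vertex, so the entries of $\mathsf A$ add up to $O(h)$. The other two parts telescope to single sums of $h^3r^{-2}$, which are also $O(h)$.

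By (\ref{slow}), $\theta_k/\theta_i\le C(1+\ln(r_{ik}/h))^{2\alpha}$. So the terms $k\not\sim i$ contribute $O(1/h)$ to $1/\sC_i$, and so do the entries $\sP_{0,ik}^h$ with $k\sim i$. By (\ref{flat}), $\theta_i=\bar\theta_i|\lambda_i|(1+O(1/L_h))$ and
\[
\sum_{k\sim i}\int_\Sigma\lambda_i\theta\,V_0(\lambda_k\theta)=\bar\theta_i^{\,2}\Big(\int_\Sigma\lambda_i\sum_{k\sim i}V_0\lambda_k+O(h)\Big).
\]
On the support of $\lambda_i$ we have $\sum_{k\sim i}V_0\lambda_k=L_h/2\pi+O(1+\ln^+(h/d))$. The result follows. \epf

\section{Analysis of the wire model}\label{secAnalysis}

Take again $\varepsilon=\mu=1$. On the grid, the current $\sI$ radiates the field $-\cZ_hB^*\sI$, where
\[
\cZ_h:=s(\curl_h^*\curl_h+s^2)^{-1}=s(s^2-\Delta_h)^{-1}+s^{-1}\nabla_h(s^2-\Delta_h)^{-1}\nabla_h^* .
\]
For an incident field $\Pi F$, the wire equations of (\ref{HS}) therefore become
\begin{equation}\label{wire}
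s(\sL+\sM_s^h)\sI+D\Phi=B\Pi F,\qquad \Phi:=(\sC^{-1}+\sP_s^h)\sQ,\qquad \sQ:=s^{-1}D^\top\sI .
\end{equation}
Let $a_h(\sI,\tilde\sI)$ be the symmetric bilinear form of this system. As in (\ref{coer}), $\cZ_h$ has a non-negative real part, so Proposition \ref{PropLC} gives
\begin{equation}\label{coerh}
\operatorname{Re}a_h(\sI,\overline\sI)\ge cL_h\|\sI\|_h^2,\qquad \|\sI\|_h^2:=h\sum_j|\sI_j|^2+h^{-1}\sum_i|\sQ_i|^2 .
\end{equation}
Thus (\ref{wire}) has a unique solution, and we set $\cR_h(F,\tilde F):=\sI\cdot B\Pi\tilde F$.

The definition of $\sC$ says that the charges $(\theta_k)$ produce the static potentials $\theta_i^{-1}\int\lambda_i\theta\,V_0\theta$. For the analysis, we introduce the diagonal matrix $\hat\sC$ for which they produce $U_i:=\theta_i^{-1}\int\lambda_i\theta\,U$ instead:
\begin{equation}\label{pi}
\sum_k\pi_{ik}=U_i,\qquad\text{where }\pi_{ik}:=(\hat\sC^{-1}+\sP_0^h)_{ik}\,\theta_k .
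\end{equation}
By Proposition \ref{PropU} and (\ref{flat}), the numbers $\epsilon_i:=h(\sC_i^{-1}-\hat\sC_i^{-1})=h\theta_i^{-2}\int\lambda_i\theta(V_0\theta-U)$ satisfy
\begin{equation}\label{eps}
|\epsilon_i|\le C,\qquad h\sum_i|\epsilon_i|=O_*(\delta).
\end{equation}
So (\ref{LCsize}) and (\ref{coerh}) also hold for $\hat\sC$. The key fact is that the discrete charge, once divided by $\theta$, is Lipschitz across the vertices.

\begin{lemma}\label{LemLip}
Let $F$ be admissible and let $\sI,\sQ$ solve (\ref{wire}) with $\hat\sC$ in place of $\sC$. Put $\psi_i:=\sQ_i/\theta_i$ and $\psi:=\sum\psi_i\lambda_i$. Then
\[
\max_j|\sI_j|+\|\psi\|_\infty+\Lip\psi\lesssim1/\Lambda .
\]
\end{lemma}

\pf From (\ref{coerh}) we get $\|\sI\|_h\lesssim1/\Lambda$. Hence $\max|\sI_j|$, $\sum|\sQ_i|$ and $\|\psi\|_{\mathrm L^2}$ are $\lesssim1/\Lambda$. Since $|\sM_s^h|\lesssim h^2/r$, (\ref{wire}) gives $|D\Phi|\lesssim h$. By Lemma \ref{LemDefect}(i), the static part $\Phi^0_i:=\sum_k\pi_{ik}\psi_k$ also satisfies $|D\Phi^0|\lesssim h$.

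Let $m>\alpha+1$ be a number to be chosen, and assume $L_h\ge2(m+\alpha)$. Define
\[
w(r):=rL_r^{-m},\qquad \Xi:=\sup\{|\psi_i-\psi_l|/w(r)\ |\ r\ge h,\ |p_i-p_l|\le r\}<\infty .
\]
The radii $r\ge r_0$, with $r_0$ small and fixed, contribute at most $C\Lambda^m\|\psi\|_\infty$. Take $h\le r\le r_0$ and $|p_i-p_l|\le r$. Let $\mathcal N:=\{k\,|\,|p_k-p_i|\le2r\}$ and $\pi_*:=\sum_{\mathcal N}\pi_{ik}$. By (\ref{pi}),
\begin{equation}\label{ident}
\begin{split}
\pi_*(\psi_i-\psi_l)={}&\Phi_i^0-\Phi_l^0-\psi_l(U_i-U_l)-\sum_{k\in\mathcal N}\pi_{ik}(\psi_k-\psi_i)+\sum_{k\in\mathcal N}\pi_{lk}(\psi_k-\psi_l)\\
&-\sum_{k\notin\mathcal N}(\pi_{ik}-\pi_{lk})(\psi_k-\psi_l).
\end{split}
\end{equation}
In the next three displays, $c$ and $C$ do not depend on $m$. By (\ref{LCsize}), Lemma \ref{LemDefect}(i) and (\ref{slow}),
\[
\pi_*\ge c\,\vartheta_i(h)L_h+c\int_h^r\vartheta_i(z)\frac{dz}z\ge c\,\vartheta_i(r)L_r .
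\]
The diagonal entries of $\pi$ drop out of the two sums over $\mathcal N$. As $z^{1/2}L_z^{-m-\alpha}$ increases for $z\ge h$, these sums are bounded by
\[
C\,\Xi\,\vartheta_i(r)\Big(w(r)+\int_h^rw(z)\Big(\frac{L_r}{L_z}\Big)^\alpha\frac{dz}z\Big)\le C\,\Xi\,\vartheta_i(r)w(r).
\]
For $k\notin\mathcal N$ we have $|\pi_{ik}-\pi_{lk}|\le Cr\theta_k/r_{ik}^2$, so the last sum is bounded by
\[
C\,\Xi\,\vartheta_i(r)\,r\int_r^\infty w(z)\Big(\frac{L_z}{L_r}\Big)^\alpha\frac{dz}{z^2}=C\,\Xi\,\vartheta_i(r)w(r)\frac{L_r}{m-\alpha-1}.
\]
The remaining terms of (\ref{ident}) are $\lesssim r(1+\Lambda\|\psi\|_\infty)$. Dividing by $\pi_*w(r)$, we find
\[
\Xi\le C\Big(\frac1{L_h}+\frac1{m-\alpha-1}\Big)\Xi+\Xi_0,\qquad \Xi_0\lesssim\Lambda^m(\Lambda^{-1}+\|\psi\|_\infty).
\]
Choose $m$ large and then $\kappa$ small, independently of $s$, to absorb the first term. As $\Lambda^mL_h^{-m}=\varrho^m$, this gives $\Lip\psi\lesssim\Lambda^{-1}+\|\psi\|_\infty$. We conclude with the inequality $\|\psi\|_\infty\le a\Lip\psi+Ca^{-1/2}\|\psi\|_{\mathrm L^2}$, valid for $0<a<1$, taking $a=c(|s|\varrho)^{-N}$. \epf

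\begin{proposition}\label{PropReac}
For all admissible fields $F,\tilde F$,
\begin{equation}\label{reac}
|\cR(F,\tilde F)-\cR_h(F,\tilde F)|\le C|s|^N\big(h^2/\Lambda+\delta\Lambda^N\big).
\end{equation}
\end{proposition}

\pf If $\delta\le h^2$ then $\varrho\le2$, and otherwise $\varrho^Nh^2\le\delta\Lambda^N$. So powers of $\varrho$ are harmless. Write $A\simeq A'$ when $|A-A'|\lesssim h^2/\Lambda+\delta\Lambda^N$. Let $\sI,\sQ,\Phi,\psi$ be as in Lemma \ref{LemLip}, use tildes for the same objects built from $\tilde F$, and put $\hat\cR_h:=\sI\cdot B\Pi\tilde F$.

\smallskip
\emph{Step 1: reconstruction.} Let $q:=\psi\theta$. On the segment $S_j$, going from $p_i$ to $p_k$, define
\[
I(p):=\sI_j+s\psi_i\int_p^{p_k}\lambda_i\theta-s\psi_k\int_{p_i}^p\lambda_k\theta .
\]
Then $I'=-sq$. The total current entering $p_i$ is $(D^\top\sI)_i-s\psi_i\theta_i=0$, so $I$ is continuous on each arc and obeys Kirchhoff's law. Let $w:=I-\sI_j$ on $S_j$. By Fubini's theorem, $\int_{S_j}w=sh_e(\psi_i-\psi_k)\int\lambda_i\lambda_k\theta$. Lemma \ref{LemLip} therefore gives
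\begin{equation}\label{w}
\|w\|_\infty\lesssim h/\Lambda,\qquad\Big|\int_{S_j}w\Big|\lesssim h^3/\Lambda,\qquad\|I\|_\infty+\|I'\|_{\mathrm L^1}\lesssim1/\Lambda .
\end{equation}
Moreover $|q|+(d+\delta)|q'|=O_*(1)$, and $|\sI_j-\sI_{j'}|\lesssim r_{jj'}/\Lambda$ on each arc.

\smallskip
\emph{Step 2: verification of (\ref{hyp}).} By (\ref{wire}),
\[
\begin{split}
\rho_j:={}&\int_{S_j}(F-sV_s(I\tau))\cdot\tau-(D\Phi)_j\\
={}&\int_{S_j}F\cdot\tau-(B\Pi F)_j-s\int_{S_j}\tau\cdot V_s(w\tau)-s((\sR_s-\sL)\sI)_j .
\end{split}
\]
By (\ref{LC}), the arc containing $S_j$ contributes $\sum_{j'}\sR_{0,jj'}(\sI_{j'}-\sI_j)$ to $((\sR_0-\sL)\sI)_j$. We have $|\sR_0|\le Ch^3r^{-2}$ off the diagonal and $|\sR_s-\sR_0|\lesssim h^3$. With (\ref{Whitney}), (\ref{w}) and Proposition \ref{PropLC}, we obtain
\[
\sum_j|\rho_j|\lesssim h+h|\ln h|/\Lambda\lesssim h .
\]
Choose $Y$ with $\|Y\|_{\mathcal C^1}\lesssim h$ and $\int_eY\cdot\tau=\sum_{S_j\subset e}\rho_j$ for every arc. The first equation of (\ref{hyp}) then has a solution $\beta$ equal to $\Phi$ at all vertices. It satisfies $|\beta'|\lesssim1$ and $|\beta(p_i)-\Phi_i|\lesssim h$.

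With $k^\circ(x):=(4\pi)^{-1}(|x|^2+\delta^2)^{-1/2}$, define the continuous function
\[
\Phi^\flat(p):=\psi(p)U(p)+\int_\Sigma k^\circ(p-p')(\psi(p')-\psi(p))\theta(p')\,dp'+\int_\Sigma m_s(p-p')q(p')\,dp' .
\]
Proposition \ref{PropU} gives $V_sq=\Phi^\flat+O_*(\eta)$. Since $|x||\nabla k^\circ|\le k^\circ$ and $V_0\theta\le C\Lambda$, we also have $|(\Phi^\flat)'|\lesssim1$. On the other hand, by (\ref{pi}),
\[
\Phi_i=\psi_iU_i+\sum_k\sP^h_{0,ik}(\psi_k-\psi_i)\theta_k+((\sP_s^h-\sP_0^h)\sQ)_i .
\]
Comparing term by term with Lemma \ref{LemDefect}(i), we get $|\Phi_i-\Phi^\flat(p_i)|\lesssim h+\Lambda^{-1}\sum_kh^2/r_{ik}\lesssim h$. So (\ref{hyp}) holds with $\varphi:=\beta-\Phi^\flat$, and Proposition \ref{PropSkel} applies.

\smallskip
\emph{Step 3: the inductive terms of (\ref{stat}).} By (\ref{w}), $|\int_\Sigma gw|\lesssim(\|g\|_\infty+\|g'\|_{\mathrm L^1})h^2/\Lambda$ for any $g$ Lipschitz on each arc. By (\ref{Vbasic}), these norms are $\lesssim1$ for $g=\tilde F\cdot\tau$ and $g=\tau\cdot V_s(\tilde I\tau)$. The same holds with the tildes exchanged, and $|\int\tilde w\tau\cdot V_s(w\tau)|\lesssim h^2/\Lambda$. Using also (\ref{Whitney}) and $\sum|D^\top\sI|\lesssim1/\Lambda$, we find
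\begin{equation}\label{c1}
\int_\Sigma I\tilde F\cdot\tau\simeq\hat\cR_h,\qquad\int_\Sigma\tilde IF\cdot\tau\simeq\hat\cR_h,\qquad\int_\Sigma\tilde I\tau\cdot V_s(I\tau)\simeq\tilde\sI\cdot\sM_s\sI .
\end{equation}
By (\ref{LC}), (\ref{mutual}) and symmetry, $\tilde\sI\cdot(\sR_0-\sL)\sI=\sum\sR_{0,jj'}g_{jj'}$, with the following weights.
\begin{itemize}
\item On a single arc, $g_{jj'}=-\frac12(\tilde\sI_j-\tilde\sI_{j'})(\sI_j-\sI_{j'})$. This is $\lesssim r^2/\Lambda^2$, with increments $\lesssim hr/\Lambda^2$ in each index.
\item On two arcs that meet, $g_{jj'}=\tilde\sI_j\sI_{j'}-\tilde\sI_a\sI_{a'}$. This is $\lesssim r/\Lambda^2$, with increments $\lesssim h/\Lambda^2$. Here only $O(z/h)$ pairs have $r\in[z,z+h]$.
\item On disjoint arcs, $g_{jj'}=\tilde\sI_j\sI_{j'}$. It obeys the same bounds, with $r\asymp1$.
\end{itemize}
Insert the decomposition of Lemma \ref{LemDefect}(iii) and sum by parts along each arc. In all three cases the result, boundary terms included, is $\lesssim h^2|\ln h|/\Lambda^2$. The same summation applies to $\sR_s-\sR_0$ with the weights $\tilde\sI_j\sI_{j'}$. Hence
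\begin{equation}\label{c2}
\tilde\sI\cdot\sM_s\sI\simeq\tilde\sI\cdot(\sL+\sM_s^h)\sI .
\end{equation}

\emph{Step 4: the capacitive term.} We have $\int\tilde q\,V_sq=\tilde\sQ\cdot\sP_s\sQ$ exactly, and by (\ref{LC}),
\[
\tilde\sQ\cdot(\sS_0-\sC^{-1})\sQ=-\frac12\sum_{i,k}\sS_{0,ik}\theta_i\theta_k(\psi_i-\psi_k)(\tilde\psi_i-\tilde\psi_k).
\]
By Lemmas \ref{LemDefect}(ii) and \ref{LemLip}, this sum and $\tilde\sQ\cdot(\sS_s-\sS_0)\sQ$ are both
\[
\lesssim\frac{h^2}{\Lambda^2}\Big(L_h+\sum_{i,k}\Big(\frac{h^2}{r_{ik}}+b_i+b_k\Big)\Big)\lesssim\frac{h^2}\Lambda .
\]
With (\ref{eps}), we get $\int\tilde q\,V_sq\simeq\tilde\sQ\cdot(\hat\sC^{-1}+\sP_s^h)\sQ=\tilde\sQ\cdot\Phi$. Testing (\ref{wire}) with $\tilde\sI$ gives $s\,\tilde\sI\cdot(\sL+\sM_s^h)\sI+s\,\tilde\sQ\cdot\Phi=\hat\cR_h$. So (\ref{stat}), (\ref{c1}) and (\ref{c2}) yield $\cR\simeq\hat\cR_h$.

\smallskip
\emph{Step 5: return to $\sC$.} Let $\sI^*,\sQ^*$ solve (\ref{wire}) with the true capacitances. Since $|\sQ_i|+|\tilde\sQ_i|\lesssim h$, (\ref{coerh}) and (\ref{eps}) give $\|\sI^*-\sI\|_h^2\lesssim h\sum\epsilon_i^2=O_*(\delta)$. By symmetry of the forms and the Cauchy--Schwarz inequality,
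\[
\cR_h-\hat\cR_h=-\frac sh\sum_i\epsilon_i\sQ_i\tilde\sQ_i-\frac sh\sum_i\epsilon_i(\sQ_i^*-\sQ_i)\tilde\sQ_i=O_*(\delta).
\]
This proves (\ref{reac}). \epf

\begin{remark}
The reaction itself is of order $1/\Lambda$. So (\ref{reac}) gives second order accuracy relative to the scattered field, however small $\delta$ is.
\end{remark}

\section{Time stepping and error estimate}\label{secTime}

We return to general $\varepsilon,\mu$. Give $X:=(E,\phi)$ and $Y:=(H,\sI)$ the energy norms, with weights $(\varepsilon,\sC)$ and $(\mu,\sL)$. Set $\mathcal KX:=(\mu^{-1}\curl_hE,\sL^{-1}(D\phi-BE))$ and $g:=(-\varepsilon^{-1}\Pi f,0)$. Then (\ref{HS}) reads $\dot X=\mathcal K^*Y+g$, $\dot Y=-\mathcal KX$. The leapfrog scheme, started from $X^0=0$ and $Y^{-1/2}=0$, is
\begin{equation}\label{leap}
Y^{n+1/2}=Y^{n-1/2}-\Delta t\,\mathcal KX^n,\qquad X^{n+1}=X^n+\Delta t\,\big(\mathcal K^*Y^{n+1/2}+g(t_{n+1/2})\big),
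\end{equation}
where $t_n:=n\Delta t$. We can now state the main result.

\begin{theorem}\label{Main}
Fix $T>0$, a Courant number $c_*<1$ and a compact set $\mathcal O\subset\R^3\setminus\Sigma$. There are constants $\kappa,C,N>0$ with the following property. Let $h\le\kappa$, $\delta\le\kappa h$ and $\Delta t\le c_*h/\sqrt3$. Then the scheme (\ref{leap}) with the coefficients (\ref{LC})--(\ref{mutual}) is stable in the energy norm, uniformly in $h$ and $\delta$. For every conductor satisfying (\ref{K}) and all $t_n\le T$,
\[
\|E^n-\Pi E_\delta(t_n)\|_{\ell^2(\mathcal O)}+\|H^{n+1/2}-\Pi H_\delta(t_{n+1/2})\|_{\ell^2(\mathcal O)}\le C\,(h^2+\delta|\ln\delta|^N).
\]
\end{theorem}

\pf \emph{Stability.} We have $\|\curl_h\|\le2\sqrt3/h$, and
\[
\sum_j\frac{|(D\phi)_j|^2}{h_e}\le\frac4{h^2}\sum_i|\lambda_i||\phi_i|^2,\qquad\sum_j|(BE)_j|^2\le\frac Ch\|E\|_{\ell^2}^2 .
\]
By Proposition \ref{PropLC}, the diagonal blocks of $h\mathcal K$ have norms at most $2\sqrt3$ and $2+O(1/L_h)$. The coupling block has norm $O(L_h^{-1/2})$. For small $\kappa$ we get $\Delta t\|\mathcal K\|\le1+c_*<2$. Without source, (\ref{leap}) conserves
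\[
\|X^n\|^2+\|Y^{n-1/2}\|^2-\Delta t\,(\mathcal KX^n,Y^{n-1/2}),
\]
which is then uniformly equivalent to the energy. This proves stability.

The energy identity for (\ref{HS}) bounds all time derivatives of its solution, uniformly in $h$ and $\delta$. So the truncation error of (\ref{leap}) is $O(\Delta t^2)$, and the solutions of (\ref{leap}) and (\ref{HS}) differ by $O(\Delta t^2)$. It remains to compare (\ref{HS}) with (\ref{Maxwell}).

\smallskip
\emph{Splitting of the exact solution.} We pass to Laplace transforms, without changing notation. Let $\omega(s)$ denote any quantity which is independent of $h,\delta,K_\delta$ and decays faster than all powers of $|s|$. Extend $u:=(E_\delta,H_\delta)$ by zero in $K_\delta$. Then $\|u\|_{\mathrm L^2}\le\omega(s)$, and $J:=\curl H_\delta-s\varepsilon E_\delta-f$ belongs to $\mathcal X$. Let $u^J$ be the electromagnetic field radiated by $J$ in vacuum. The difference $u^{\rm reg}:=u-u^J$ solves the vacuum equations in $\R^3$ with the source
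\[
-(f,0)-s\,\mathcal Eu,\qquad\mathcal E:=\operatorname{diag}(\varepsilon-1,\mu-1).
\]
The support of $\mathcal E$ is compact and does not meet $\Sigma$. By interior elliptic regularity, each Sobolev norm of this source, and hence of $u^{\rm reg}$, is at most $\omega(s)$. If $F$ is the electric part of $u^{\rm reg}$, then $E_\delta=F-\cZ J$, so that $J=J_F$.

\smallskip
\emph{Radiated fields.} Let $\sI$ solve (\ref{wire}) for this $F$, and let $u_h^\sI$ be the field that it radiates on the grid in vacuum. Take an edge or face centre $x\in\mathcal O\cup\operatorname{supp}\mathcal E$. The corresponding component of $u^J(x)$ is $\langle J,\tilde F\rangle$, where $\tilde F$ is the field of an electric or magnetic dipole at $x$. This field is made of derivatives of $G_s(\cdot-x)$ of order at most two, so it is admissible up to a factor $C|s|^N$. Likewise $u_h^\sI(x)=\sI\cdot B\tilde F_h$, where $\tilde F_h=\Pi\tilde F+O(|s|^Nh^2)$ near $\Sigma$ by Lemma \ref{LemDefect}(iv). Proposition \ref{PropReac} and (\ref{coerh}) give
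\begin{equation}\label{far}
|u_h^\sI-\Pi u^J|\le\omega(s)(h^2+\delta\Lambda^N)\qquad\text{on }\mathcal O\cup\operatorname{supp}\mathcal E .
\end{equation}

\emph{Conclusion.} Insert in (\ref{HS}) the fields $\Pi u^{\rm reg}+u_h^\sI$, the currents $\sI$ and the voltages $\sC^{-1}\sQ$. The two wire equations hold exactly. The residual of the field equations is the sum of $s\mathcal E(u_h^\sI-\Pi u^J)$ and of Yee's truncation error for $u^{\rm reg}$. Its $\ell^2$ norm is therefore at most $\omega(s)(h^2+\delta\Lambda^N)$. The generator of (\ref{HS}) is skew-adjoint and $\operatorname{Re}s=1$, so the same bound holds for the distance to the solution of (\ref{HS}). Using (\ref{far}) once more on $\mathcal O$ and inverting the Laplace transform, we obtain the result. \epf

\begin{remark}
The constants depend on the network, in particular on its smallest angle, and we have not evaluated $\kappa$ or optimized $N$. Bundles of wires whose spacing tends to zero with $h$, as in \cite{Ber}, are not covered.
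\end{remark}

\section{Failure of the usual calibration}\label{secUsual}

By (\ref{LCsize}), our coefficients differ from the usual ones by bounded terms. We now show that these terms cannot be the same for $\sL$ and $\sC^{-1}$. Let $\Sigma$ be the segment from $0$ to $(1,1,0)$. Take $1/h\in\mathbb N$, $h_e=\sqrt2h$, $\delta=h^3$ and $s=1$. Let $\cR_h^{\cL}$ be the reaction computed with
\[
\sL=\cL h_e\operatorname{Id},\qquad\sC_i=|\lambda_i|/\cL,\qquad\cL=L_h/2\pi+O(1),
\]
where the bounded term may depend on $h$ in any way.

\begin{proposition}\label{PropUsual}
There are two admissible fields $F_1,F_2$ and a constant $c>0$ such that, for all small $h$,
\[
\max_{a=1,2}|\cR(F_a,F_a)-\cR_h^{\cL}(F_a,F_a)|\ge c\,|\ln h|^{-2}.
\]
\end{proposition}

\pf Let $\cL_1$ and $\cL_2$ be the values of $\sL_{jj}/h_e$ and $h_e/\sC_i$ given by (\ref{LC}) for the infinite line with $\theta=1$. By Lemma \ref{LemDefect}, the tails of the sums (\ref{LC}) are uniformly small. With (\ref{thetaEst}), it follows that $\sL_{jj}/h_e=\cL_1+o(1)$ and $h_e/\sC_i=\cL_2+o(1)$ on compact parts of the open segment.

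In $\cL_1-\cL_2$ the contributions of $k_\delta$ cancel. The nodes are grid points, and $B$ gives the weight $h/2$ to each side of the square whose diagonal is $S_j$. With $g$ the Green function of $\mathbb Z^3$, we find
\[
\begin{split}
\cL_1-\cL_2&=\frac1{2\sqrt2}\sum_{k\in\mathbb Z}\big(2g(k,k,0)-g(k,k+1,0)-g(k,k-1,0)\big)\\
&=\frac1{8\sqrt2\,\pi^2}\iint_{[-\pi,\pi]^2}\frac{\sin^2(u/2)\,du\,dw}{2\sin^2(u/2)+\sin^2(w/2)}=\frac{\arctan\sqrt2}{2\sqrt2\,\pi}>0 .
\end{split}
\]

Let $I^0$ be real, smooth and compactly supported in the open segment, with midpoint values $\sI^0$. Choose $F$ with $F\cdot\tau=(I^0-(I^0)'')/2\pi$. Such functions satisfy $V_1I^0=\Lambda I^0/2\pi+O(1)$. So, for either set of coefficients, Lemma \ref{LemDefect} and (\ref{LCsize}) give
\[
a_h(\sI^0,\tilde\sI)=\Lambda\,\tilde\sI\cdot B\Pi F+O(\|\tilde\sI\|_h)\qquad\forall\,\tilde\sI .
\]
By (\ref{coerh}), both discrete solutions satisfy $\|\Lambda\sI-\sI^0\|_h\to0$. The difference of the two reactions is minus the difference of the two forms, evaluated on these two solutions. That difference of forms is bounded for $\|\cdot\|_h$. Moreover $\cR_h-\cR=O(h^2)$ by Proposition \ref{PropReac}. Hence
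\[
\Lambda^2(\cR-\cR_h^{\cL})(F,F)=(\cL-\cL_1)\int_\Sigma(I^0)^2+(\cL-\cL_2)\int_\Sigma((I^0)')^2+o(1).
\]
Take two functions $I^0$ with different Rayleigh quotients. The larger of the two right hand sides, in modulus, is at least $c(|\cL-\cL_1|+|\cL-\cL_2|)-o(1)\ge c(\cL_1-\cL_2)-o(1)$. As $\Lambda=3|\ln h|$, this is the claim. \epf

\end{document}
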